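\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Virtual Domination of Graph Manifolds
\footnotetext{\textbf{Keywords:} 3-manifolds, mapping degree, graph manifolds, finite covers}
\footnotetext{\textbf{Subject class:} 57K30, 57M10, 55M25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a finite cover of one graph manifold to admit a map of non-zero degree to another. We list the graph manifolds that virtually dominate every $3$-manifold of zero simplicial volume. We also find an explicit real invariant of graph manifolds which is unchanged by finite covers and cannot increase under maps of non-zero degree.
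\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background}

For closed connected oriented $3$-manifolds $M$ and $N$, let $D(M,N)$ be the set of degrees of maps $M\to N$. Sun, Wang, Wu and Zheng \cite{SWWZ} computed $D(M,M)$ for every $M$. For two different manifolds, the first question is whether $D(M,N)$ contains a non-zero integer at all; see \cite{W2}.

Many obstructions to this disappear in finite covers of $M$. Say that $M$ \emph{virtually dominates} $N$, and write $M\succeq N$, if $D(M',N)\ne\{0\}$ for some finite cover $M'$ of $M$. This relation is transitive. It is unchanged when $M$ or $N$ is replaced by a finite cover. Following \cite{S1} and \cite{LS} on hyperbolic manifolds, Sun \cite{S2} proved:

\medskip
{\bf Theorem 1.0} {\it If the simplicial volume of $M$ is positive, then $M\succeq N$ for every $N$.}
\medskip

Geometric domains are studied in \cite{W1} and \cite{KN}. The remaining prime domains are the \emph{graph manifolds}. In this paper the term means prime, non-geometric manifolds all of whose JSJ pieces are Seifert fibered.

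Graph manifolds all have zero simplicial volume and virtually positive Seifert volume \cite{DW}, and their groups are all quasi-isometric \cite{BN}. One might therefore expect them to virtually dominate each other. We show that they fall into infinitely many classes under this relation, and that there is a greatest class, for which the analogue of Theorem 1.0 holds.

\subsection{Main Results}

We first fix coordinates. Call a graph manifold $M$ \emph{standard} if:
\begin{itemize}
\item[(i)] its JSJ pieces are products $M_v=F_v\times S^1$, $v\in V$, with $F_v$ orientable of genus at least $2$;
\item[(ii)] its JSJ graph is bipartite and has no multiple edges;
\item[(iii)] the fibers $h_v$ are oriented so that $b_e=h_v\cdot h_w>0$ on each JSJ torus $T_e$, $e=\{v,w\}$.
\end{itemize}
In (iii), $T_e$ is oriented as part of $\partial M_v$, so $b_e$ is symmetric in $v$ and $w$. Every graph manifold has a finite cover satisfying (i), by \cite{LW} or \cite{KL}. Then (ii) and (iii) are obtained from a finite cover of the JSJ graph. So it suffices to treat standard manifolds.

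Orient $F_v$ so that its boundary curves $s_e$ satisfy $h_v\cdot s_e=1$, and write $h_w=b_es_e+a_eh_v$. The \emph{charge} of $v$ is $k_v=\sum_e a_e/b_e$. Put $\beta_{vw}=1/b_e$ if $e=\{v,w\}$ is an edge, and $\beta_{vw}=0$ otherwise. Then
\begin{equation}\label{rel}
k_vh_v=\sum_w\beta_{vw}h_w\qquad\text{in }H_1(M_v;\Q).
\end{equation}
Reversing the orientation of $M$, and of the fibers in one color class, replaces $(k,\beta)$ by $(-k,\beta)$. Let $K=\diag(|k_v|)$ and $B=(\beta_{vw})$.

A \emph{block} is a component of the subgraph spanned by the vertices of positive charge, a component of the subgraph spanned by those of negative charge, or a single vertex of charge zero. For a block $W$ of the first two kinds, let $\rho(W)$ be the spectral radius of $K_W^{-1}B_W$, where the subscript denotes restriction. For a vertex of charge zero put $\rho(W)=1$. We distinguish three classes.

\medskip
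{\bf Class 1.} At least one of the following holds:

(U1) some block has $\rho>1$;

(U2) two adjacent blocks both have $\rho=1$;

(U3) some vertex of charge zero has neighbors with charges of both signs.

{\bf Class 2.} $V$ is a single block, and $\rho(M):=\rho(V)\le1$.

{\bf Class 3.} All other standard manifolds.

\begin{thm}\label{A}
For a standard $M$ the following are equivalent.

(1) $M$ is in Class 1.

(2) $M\succeq N$ for every closed oriented $3$-manifold $N$ of zero simplicial volume.

(3) $M\succeq N$ for some standard $N$ whose charges are all zero.
\end{thm}

Next we define the invariant. If some block has $\rho\ge1$, put $\Lambda(M)=\infty$. Otherwise split $V=V_+\sqcup V_-$ by the sign of the charge. Let $K_\pm$, $B_\pm$ be the restrictions to $V_\pm$, and let $C$ be the $V_+\times V_-$ part of $B$. Let $\Lambda_+$ be the spectral radius of
\begin{equation}\label{Lam}
(K_+-B_+)^{-1}\bigl(K_++B_++C(K_--B_-)^{-1}C^T\bigr),
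\end{equation}
with $\Lambda_+=1$ if $V_+$ is empty. Define $\Lambda_-$ by exchanging the roles of $V_+$ and $V_-$, and put
$$\Lambda(M)=\max(\Lambda_+,\Lambda_-).$$
Always $\Lambda(M)>1$. In Class 2, $\Lambda=(1+\rho)/(1-\rho)$.

\begin{thm}\label{B}
Let $M$ and $N$ be standard.

(1) If $M\succeq N$, then $\Lambda(M)\ge\Lambda(N)$.

(2) If $N$ is in Class 2, and $\Lambda(M)>\Lambda(N)$ or $\Lambda(M)=\infty$, then $M\succeq N$.
\end{thm}

For the target $N$ we always write $U$, $\kappa_u$, $\gamma_{uu'}$ in place of $V$, $k_v$, $\beta_{vw}$, and we denote its edges by $\ep$.

Suppose $M$ and $N$ are in Class 2 with the same $\rho$. Let $\varphi$ and $\psi$ be the corresponding positive eigenvectors. They define random walks
$$p_M(v,w)=\frac{\beta_{vw}\varphi_w}{\rho|k_v|\varphi_v},\qquad
p_N(u,u')=\frac{\gamma_{uu'}\psi_{u'}}{\rho|\kappa_u|\psi_u}.$$
Say that $M$ and $N$ are \emph{coupled} if, for some real $\tau>0$, there is a non-zero, non-negative, symmetric matrix $(\mu_{ij})$ indexed by the pairs $i=(v,u)$ with $\tau\varphi_v/\psi_u\in\Q$, such that
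\begin{equation}\label{coup}
\sum_{j\in\{w\}\times U}\mu_{ij}=\mu_i\,p_M(v,w),\qquad
\sum_{j\in V\times\{u'\}}\mu_{ij}=\mu_i\,p_N(u,u')
\end{equation}
for all $i,w,u'$. Here $\mu_i=\sum_j\mu_{ij}$. This condition is symmetric in $M$ and $N$, and it amounts to finitely many linear feasibility problems. It always holds when $\rho$ is rational: take $\varphi,\psi$ rational and use the product of the two reversible walks.

\begin{thm}\label{C}
Let $M$ be in Class 2 and let $N$ be standard. Then $M\succeq N$ if and only if $N$ is in Class 2 and either $\rho(N)<\rho(M)$, or $\rho(N)=\rho(M)$ and $M$, $N$ are coupled.
\end{thm}

\begin{cor}\label{cor}
The class and the number $\Lambda$ are commensurability invariants, so they are defined for all graph manifolds. If $\Lambda(M)<\Lambda(N)$, then $D(M,N)=\{0\}$. The virtual domination order on graph manifolds contains a chain isomorphic to $(\Q,\le)$.
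\end{cor}

These theorems come from a criterion valid for all pairs. A \emph{system over $M$} consists of a finite set $I$, a map $i\mapsto v(i)\in V$, positive rationals $m_i$, and a symmetric rational matrix $c=(c_{ij})$ with
\begin{equation}\label{bud}
\sum_{j:\,v(j)=w}|c_{ij}|\le m_i\beta_{v(i)w}\qquad(i\in I,\ w\in V).
\end{equation}
Its \emph{matrix} is $A=\diag(m_ik_{v(i)})-c$.

Let $\Q^U$ have the fibers $h_u$ of $N$ as a formal basis. For $\ep=\{u,u'\}$, identify $H_1(T_\ep;\Q)$ with the plane $H_\ep=\Q h_u\oplus\Q h_{u'}$. Put $r_u=\kappa_uh_u-\sum_{u'}\gamma_{uu'}h_{u'}$. A \emph{solution in $N$} of the system consists of non-zero vectors $X_i\in\Q^U$ and rationals $y_i$ such that:
\begin{itemize}
\item[(a)] each $X_i$ lies in some $H_\ep$, and $X_i$, $X_j$ lie in a common $H_\ep$ if $c_{ij}\ne0$;
\item[(b)] if $X_i=x_ih_u$ for some $u=u(i)$, then $\sum_jA_{ij}X_j=y_ir_u$;
\item[(c)] for all other $i$, $\sum_jA_{ij}X_j=0$ and $y_i=0$.
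\end{itemize}
Its \emph{degree} is $\delta=\sum_{u(i)=u}x_iy_i$. This does not depend on $u$, by \eqref{gram} below.

\begin{thm}\label{D}
Let $M$ and $N$ be standard. Then $M\succeq N$ if and only if some system over $M$ has a solution in $N$ of non-zero degree.
\end{thm}

Theorems \ref{A}--\ref{C} decide $M\succeq N$ explicitly, except when $M$ is in Class 3 and either $N$ is in Class 3 with $\Lambda(N)\le\Lambda(M)$, or $N$ is in Class 2 with $\Lambda(N)=\Lambda(M)<\infty$. In these cases we have only Theorem \ref{D}, with no bound on the size of $I$.

\subsection{Comments on earlier work, and plan of the paper}

Charges and the associated matrices go back to Luecke--Wu \cite{LW}, Neumann \cite{N1,N2} and Buyalo--Kobel'skii. They govern horizontal surfaces, virtual fibering and non-positive curvature; see the survey \cite{BS}. The splitting by signs of charges is taken from that theory.

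Studying a map through the images of the Seifert fibers is a standard method; see \cite{De}. Covers of large genus, combined with killing the fibers of neighboring pieces, are used by Derbez and Wang \cite{DW} to produce Seifert volume. The estimate in Section 5.1 is a variant of Wielandt's matrix inequality. A related phenomenon for holomorphic maps of surface singularities is the non-expansion of angular distance in \cite{GR}.

Section 2 contains examples. Theorem \ref{D} is proved in Section 3, Theorem \ref{A} in Section 4, and Theorems \ref{B} and \ref{C} in Section 5.

\section{Examples of computation, geometric targets}

When all $b_e=1$, the integers $a_e$ on the two sides of each torus can be chosen freely. So any integer charges occur.

\medskip
{\bf Example 2.1} Let $M(k,k')$ have two pieces with charges $k,k'$, glued along one torus with $b=1$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
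\begin{tabular}{|c|c|c|}\hline
charges & class & $\Lambda$\\ \hline
$k=k'=0$ & 1 & $\infty$\\ \hline
$kk'=1$ & 2 & $\infty$\\ \hline
$kk'>1$ & 2 & $(\sqrt{kk'}+1)/(\sqrt{kk'}-1)$\\ \hline
exactly one is $0$ & 3 & $\infty$\\ \hline
$kk'<0$ & 3 & $1+1/|kk'|$\\ \hline
\end{tabular}
\end{center}
Thus $M(0,0)$ virtually dominates every graph manifold, while $M(0,1)$ does not. The manifold $M(1,-1)$ virtually dominates $M(1,10)$, but not $M(1,8)$. Nor does $M(1,8)$ virtually dominate $M(1,-1)$.

\medskip
{\bf Example 2.2} Take the complete bipartite graph with $n$ vertices of each color, all $b_e=1$, and all charges equal to $k\ge n$. The manifold is in Class 2, with $\rho=n/k$. So $\rho$ takes every rational value in $(0,1]$.

\medskip
{\bf Example 2.3} \emph{A graph manifold $M$ virtually dominates every Sol, Nil and $\widetilde{PSL}(2,\mathbb R)$ manifold. It virtually dominates a given $E^3$ or $H^2\times E^1$ manifold if and only if $\Lambda(M)=\infty$.}

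A Sol manifold is covered by a torus bundle with monodromy $g$ of trace greater than $2$. Cut the bundle with monodromy $g^{4n}$ into four copies of $T^2\times[0,1]$. Fiber them by $h_j=g^{jn}h_0$, with $h_0$ primitive, and add handles to the four base annuli. The resulting graph manifold maps onto the bundle with degree one. Since $h_{j-1}+h_{j+1}=\operatorname{tr}(g^n)h_j$, it is in Class 2 with $\rho=2/\operatorname{tr}(g^n)$. Theorem \ref{B} (2) applies for large $n$.

In each of the other four geometries, all closed manifolds are commensurable. Pinching the second base of $M(k,1)$ to a disc gives a degree one map to a circle bundle of Euler number $\pm(k-1)$ over a hyperbolic surface. That surface can in turn be pinched to a torus. Apply Theorem \ref{B} (2) with $k$ large, or with $k=1$ if $\Lambda(M)=\infty$.

Finally let $\Lambda(M)<\infty$. In every standard cover the linear system \eqref{rel} is non-singular (Section 5.1), so all fibers are rationally null-homologous. A homomorphism to $\Z^3$ then kills all JSJ tori. It factors through a free product of surface groups and a free group, so the corresponding map to $T^3$ has degree zero.

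\section{Maps between graph manifolds}

Let $A_N=\diag(\kappa_u)-(\gamma_{uu'})$. Given a solution, let $X$ be the matrix with rows $X_i$, and put $\delta_u=\sum_{u(i)=u}x_iy_i$. Conditions (b) and (c) give $X^TAX=\diag(\delta_u)A_N$. The left side is symmetric and the graph of $N$ is connected. So all $\delta_u$ are equal, and
\begin{equation}\label{gram}
X^TAX=\delta A_N .
\end{equation}

\subsection{A formula for the degree}

The group $\pi_1N$ acts on its Bass--Serre tree, with vertex groups $G_u=\pi_1F_u\times\langle h_u\rangle$. The boundary subgroups of $\pi_1F_u$ form a malnormal family. Hence an element fixing two edges at a vertex is a power of the fiber of that vertex. It follows that a non-trivial $z\in\pi_1N$ is, up to conjugacy, of exactly one of four kinds.
\begin{itemize}
\item \emph{Fiber}: $z=h_u^x$. It fixes exactly the star of one vertex, and its centralizer is $G_u$.
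\item \emph{Edge}: $z$ fixes exactly one edge. Its centralizer is the edge group $\pi_1T_\ep$.
\item \emph{Interior}: $z\in G_u$ has non-trivial, non-peripheral image in $\pi_1F_u$. Its centralizer is the product of $\langle h_u\rangle$ and a cyclic subgroup of $\pi_1F_u$.
\item \emph{Hyperbolic}: $z$ fixes no vertex. Its centralizer is cyclic, and its non-trivial elements are hyperbolic.
\end{itemize}

Let $f:M\to N$ be a map of standard manifolds, and put $z_v=f_*h_v$. Then $f_*\pi_1M_v$ centralizes $z_v$. Say that $v$ \emph{lies over $u$} if $z_v$ is conjugate to $h_u^{x_v}$ with $x_v\ne0$. In that case $f_*\pi_1M_v\subset G_u$ after conjugation. For an edge $\ep$ at $u$, consider those boundary curves $s_e$ of $F_v$ whose image in $\pi_1F_u$ is conjugate to a power of $s_\ep$. Let $n_{v\ep}$ be the sum of the exponents.

\begin{lem}\label{deg}
For every $u$ and every edge $\ep$ at $u$,
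$$\deg f=\sum_{v\text{ over }u}x_vn_{v\ep}.$$
This also holds if the graph of $M$ has multiple edges.
\end{lem}

\begin{proof}
Let $\ep=\{u,u'\}$. Insert collars $T_e\times[0,1]$ between the pieces of $M$. As $N$ is aspherical, we can homotope $f$ on the pieces as follows.

If $z_v$ is trivial or hyperbolic, then $f_*$ on $\pi_1M_v$ factors through a free group. Let $f|M_v$ factor through a graph transverse to $T_\ep$. Send every other piece into the interior of a piece of $N$. If $v$ lies over a vertex, use the piece of that vertex. If $z_v$ is of edge kind in $\pi_1T_\ep$, use $N_{u'}$. The images of the pieces now meet $T_\ep$ in a finite set. We count the preimages of a generic point of $T_\ep$, one collar at a time.

Let $H=f_*\pi_1T_e$, and lift the collar to $\widetilde N/H$. On each component of the preimage of $T_\ep$, the local degree of the lift is constant outside a finite set. So it vanishes on the non-compact components.

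A compact component exists only if $H$ has rank two and is conjugate into $\pi_1T_\ep$. It is then unique, separating, and a deformation retract of $\widetilde N/H$. An end $v$ of the collar lies on its $u$-side exactly when $v$ lies over $u$. Since $H$ has rank two, this holds for at most one end. If it holds for neither, the collar contributes $0$. If it holds for $v$, the collar contributes the degree of $T_e\to T_\ep$, which is $x_v$ times the exponent of $s_e$. Summing over the collars gives the formula.
\end{proof}

\subsection{From maps to solutions}

\begin{prop}\label{nec}
A map $f:M\to N$ of standard manifolds gives a system over $M$ with a solution of degree $\deg f$.
\end{prop}

\begin{proof}
Discard the vertices with $z_v$ trivial or hyperbolic. A discarded neighbor $w$ of a remaining vertex has $z_w=1$, since $z_v$ and $z_w$ commute. If $z_v$ is of fiber or edge kind, put $v$ in $I$ with $m_v=1$, and let $X_v$ be the class of $z_v$ in a plane $H_\ep$.

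Each vertex of interior kind will be split into several indices. Fix $u$, of valence $d_u$. In $\Q^U$ we have $s_\ep=(h_{u'}-a_\ep h_u)/b_\ep$, so
\begin{equation}\label{sum}
\sum_{\ep\ni u}s_\ep=-r_u.
\end{equation}
Choose a projection of $H_1(F_u;\Q)$ onto the span of the boundary classes $[s_\ep]$. Their only relation is $\sum[s_\ep]=0$. So the projection can be written as $\sum\lambda_\ep(\cdot)[s_\ep]$, with linear forms satisfying $\sum\lambda_\ep=0$. Define homomorphisms
$$\Theta_\ep:G_u\to H_\ep,\qquad \Theta_\ep(g\,h_u^n)=nh_u+d_u\lambda_\ep(g)s_\ep\qquad(g\in\pi_1F_u).$$
If $z_v\in G_u$ is of interior kind, put $d_u$ indices $(v,\ep)$ in $I$, each with $m=1/d_u$ and $X=\Theta_\ep(z_v)$.

Set $c=\beta_{vw}$ between two unsplit indices $v,w$. Set $c=\beta_{vw}/d_u$ between $(v,\ep)$ and an unsplit $w$, and between $(v,\ep)$ and $(w,\ep)$. All other entries are zero. Then \eqref{bud} holds, and (a) follows from the list of centralizers.

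If $z_v$ is of edge kind, push \eqref{rel} into $H_\ep$ to get $\sum_jA_{vj}X_j=0$. If $z_v$ is of interior kind, each neighboring $z_w$ is of interior kind or a power of $h_u$. Applying $\Theta_\ep f_*$ to \eqref{rel} gives the same equation at $(v,\ep)$. Put $y=0$ at all these indices.

Now let $v$ lie over $u$. For $z\in G_u$, define $\xi(z)\in\Q^U$ to be the average of the $\Theta_\ep(z)$ if $z$ is of interior kind, and the class of $z$ in a plane $H_\ep$ otherwise. The function $\xi$ is additive on abelian subgroups of $G_u$. Since $h_w=b_es_e+a_eh_v$,
$$\sum_jA_{vj}X_j=k_v\xi(z_v)-\sum_w\beta_{vw}\xi(z_w)=-\sum_e\xi(f_*s_e).$$
Expand $\sum_e\xi(f_*s_e)$ in the vectors $h_u$ and $s_\ep$. The classes $f_*s_e$ sum to zero in $H_1(N_u)$. So the coefficient of $h_u$ is zero, and all the $s_\ep$ have the same coefficient $y_v$. By \eqref{sum}, this is (b).

As $\sum\lambda_\ep=0$, the number $y_v$ is the average of the $n_{v\ep}$ over $\ep$. Lemma \ref{deg} now gives $\delta=\deg f$. Finally discard any index with $X_i=0$.
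\end{proof}

\begin{proof}[Proof of Theorem \ref{D}, necessity]
Let $M'$ be a finite cover of $M$ with a map of non-zero degree to $N$. We may take $M'$ standard, with fiber orientations lifted from $M$.

Suppose the piece $v'$ covers $M_v$ with degree $d_{v'}$, and with degree $\ell_{v'}$ on the fiber. If the torus $e'=\{v',w'\}$ covers $T_e$ with degree $d_{e'}$, then $\ell_{v'}\ell_{w'}b_e=d_{e'}b_{e'}$. Summing over $e'$, and then pushing \eqref{rel} forward, we get
$$\sum_{w'\text{ above }w}\ell_{v'}\ell_{w'}\beta_{v'w'}=d_{v'}\beta_{vw},\qquad \ell_{v'}^2k_{v'}=d_{v'}k_v .$$
Take the system over $M'$ and the solution given by Proposition \ref{nec}. Write $d_i,\ell_i$ for the values at the vertex of $i$. Replace $m_i,c_{ij},X_i,y_i$ by $d_im_i$, $\ell_i\ell_jc_{ij}$, $X_i/\ell_i$, $\ell_iy_i$. This gives a system over $M$ with a solution of the same degree.
\end{proof}

\subsection{From solutions to maps}

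\begin{proof}[Proof of Theorem \ref{D}, sufficiency]
\emph{Step 1: normalizing the system.} Replace each $i$ by two indices $(i,\pm)$, with data $m_i,\pm X_i,\pm y_i$. Give the pair $(i,\sigma),(j,\sigma')$ the entry $|c_{ij}|$ if $\sigma\sigma'c_{ij}>0$, and $0$ otherwise. This doubles the degree. Now $c\ge0$, and the system has a symmetry $i\mapsto\bar i$ with $X_{\bar i}=-X_i$.

Next add one index $o_v$ over each $v$, with $X=0$. For a large integer $R$, put $m_{o_v}=R-\sum_{v(i)=v}m_i$. For an old index $i$, let $c_{io_w}$ be the difference of the two sides of \eqref{bud}. Choose $c_{o_vo_w}\ge0$ so that the sum of all entries between indices over $v$ and indices over $w$ is $R\beta_{vw}$. Then \eqref{bud} is an equality for all indices, and the equations at the old indices are unchanged.

Multiply $m,c,y$ by a positive integer, so that every $m_i$ is an integer at least $2$ and every $b_ec_{ij}$ is an integer, where $e=\{v(i),v(j)\}$.

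\emph{Step 2: the cover.} Let $n$ be an odd prime. For $i$ over $v$, there is a connected cover $F_i\to F_v$ of degree $m_in$ in which each boundary curve has $m_i$ preimages, each of degree $n$. To get it, first take the $m_i$-fold cyclic cover dual to a non-separating closed curve. Then take a $\Z/n$-cover that is non-trivial on each boundary curve; this exists because there are now at least two such curves.

Let $M_i=F_i\times S^1$ cover $M_v$, with degree $n$ on the circle. Over each boundary torus $T_e$ it has $m_i$ tori, all corresponding to the subgroup $n\pi_1T_e$. The gluing maps lift to these tori, with the same $a_e$ and $b_e$. Glue $b_ec_{ij}$ tori of $M_i$ to tori of $M_j$. By equality in \eqref{bud}, this uses every torus once.

We obtain a finite cover $M'$ of $M$, possibly disconnected. Its graph and gluing matrices can be taken independent of $n$, while the genus of each $F_i$ tends to infinity with $n$.

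\emph{Step 3: the map.} For each torus $T$ between $M_i$ and $M_j$, choose $\ep$ with $X_i,X_j\in H_\ep$, making the same choice for $(\bar i,\bar j)$. Here $\bar o_v=o_v$. Define $H_1(T;\Q)\to H_\ep$ by $h_i\mapsto X_i$ and $h_j\mapsto X_j$. After multiplying $X$ and $y$ by a positive integer, all these maps are integral. They define maps $T\to T_\ep\subset N$, which we extend over each $M_i$.

Computed in $\Q^U$, the images of the boundary curves of $F_i$ have sum $-\sum_jA_{ij}X_j$. There are three cases.
\begin{itemize}
\item If $X_i=x_ih_u\ne0$, these curves lie in $Z=N_u$. Their sum $-y_ir_u$ vanishes in the torsion-free group $H_1(N_u;\Z)$, by \eqref{rel}.
\item If $X_i$ has two non-zero coordinates, they lie in one torus $Z=T_\ep$, and their sum is zero.
\item If $i=o_v$, they cancel in pairs in $H_1(N;\Z)$, by the symmetry $j\mapsto\bar j$. Put $Z=N$.
\end{itemize}
In each case the curves bound a singular oriented surface in $Z$. They do not depend on $n$. So for large $n$ the boundary map extends to $F_i\to Z$.

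Extend this to $F_i\times S^1$ by the circle action on $Z$ whose orbits have class $X_i$. In the three cases this action is a rotation of the fibers, a translation, and the trivial action. On each boundary torus we get the prescribed map up to homotopy. So the extensions glue to a map $f:M'\to N$.

Let $X_i=x_ih_u\neq0$ and $\ep=\{u,u'\}$. The coefficient of $h_{u'}$ in the sum of the boundary curves is $n_{i\ep}/b_\ep$, and in $-y_ir_u$ it is $y_i/b_\ep$. Hence $n_{i\ep}=y_i$. By Lemma \ref{deg}, $\deg f=\sum_{u(i)=u}x_iy_i\ne0$. Some component of $M'$ therefore maps with non-zero degree.
\end{proof}

\section{Virtual domination by manifolds in Class 1}

For a function $g$ on a set of vertices, let $[g]$ be the diagonal matrix with entries $m_ig(v(i))$. Quotients of functions are taken pointwise. Inequalities between symmetric matrices refer to their quadratic forms.

\begin{lem}\label{schur}
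Take a system over $M$, subsets $W,W'\subset V$, and a positive function $\varphi$ on $W\cup W'$. If $x,x'$ are real vectors on the indices over $W$ and $W'$, then
$$2|x^Tc\,x'|\le x^T[B_{WW'}\varphi/\varphi]\,x+x'^T[B_{W'W}\varphi/\varphi]\,x'.$$
In particular $\pm c_W\le\rho(W)[\,|k|\,]$ for every block $W$, where $c_W$ is the restriction of $c$ to the indices over $W$.
\end{lem}

\begin{proof}
Multiply $2|x_ix'_j|\le x_i^2\varphi_{v(j)}/\varphi_{v(i)}+x_j'^2\varphi_{v(i)}/\varphi_{v(j)}$ by $|c_{ij}|$, sum, and use \eqref{bud}. For the last statement take the Perron--Frobenius vector of $W$. If $W$ is a single vertex, then $c_W=0$.
\end{proof}

\begin{prop}\label{univ}
If $M$ is in Class 1, then $M\succeq N$ for every standard $N$.
\end{prop}

\begin{proof}
We first find a system $(I_0,m,c)$ over $M$, with matrix $A_0$, that has two properties:
\begin{itemize}
\item $A_0x=0$ for a rational vector $x$ with no zero entry;
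\item there are $p,q\in I_0$ such that \eqref{bud} is strict for $(p,v(q))$ and for $(q,v(p))$.
\end{itemize}

(U1) Let $\rho(W)>1$. Take $I_0=W$ and $c=\pm B_W$, with the sign of the charges of $W$. Let $x$ be a positive rational vector close to the Perron--Frobenius vector, and put $m_v=(B_Wx)_v/(|k_v|x_v)$. Then $m_v>1$, so any adjacent $p,q$ will do.

(U2) Let $I_0$ be the union of the two blocks, with $m=1$. Put $c=\pm B$ inside each block, as above, and $c=0$ between them. On each block take a positive rational kernel vector, which exists because $\rho=1$. Let $p,q$ be the ends of an edge joining the blocks.

(U3) Let $k_v=0$, with neighbors $w_+,w_-$ of positive and negative charge. Take $I_0=\{v,w_+,w_-\}$, $m_v=1$, $m_{w_\pm}=1/|k_{w_\pm}|$, and $c_{vw_\pm}=t$ for a small rational $t>0$. Take $x=(1,t,-t)$, $p=v$ and $q=w_+$.

Now let $I=I_0\times U$, where $(i,u)$ has the vertex and the number $m_i$ of $i$. Let $E$ be the matrix on $I_0$ with entries $1$ at $(p,q)$ and $(q,p)$, and $0$ elsewhere. For a small rational $\eta\ne0$,
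$$A=A_0\otimes 1+\eta\,E\otimes A_N$$
is the matrix of a system over $M$, by the second property. The vectors $X_{(i,u)}=x_ih_u$ form a solution, with $y_{(p,u)}=\eta x_q$, $y_{(q,u)}=\eta x_p$, and all other $y$ zero. Its degree is $2\eta x_px_q\ne0$. Apply Theorem \ref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1)$\Rightarrow$(2). Let $N$ have zero simplicial volume. By geometrization, \cite{So} and \cite{Wal}, $N$ is a union of products $F\times S^1$ glued along tori, which need not be incompressible. Make a fibered solid torus into a separate piece, and refiber it by the slope (fiber)$+$(meridian). Then add two handles to every base surface.

The new manifold $N'$ maps to $N$ with degree one, by pinching the handles. Its pieces have hyperbolic bases and incompressible boundary, and the fibers disagree along at least one torus. So $N'$ is a graph manifold. Apply Proposition \ref{univ} to a standard cover of $N'$.

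(2)$\Rightarrow$(3) is clear from Example 2.1.

(3)$\Rightarrow$(1). Suppose $M$ is not in Class 1. Let $J_v$ be the sign of $k_v$ when $k_v\ne0$. If $k_v=0$, all neighbors of $v$ have non-zero charges of one sign, since (U2) and (U3) fail; let $J_v$ be the opposite sign. Then $J$ is constant on blocks and takes opposite values on adjacent blocks.

Take a system over $M$, and regard $J$ as a diagonal matrix on $I$. The terms between different blocks cancel, so
$$x^TJAx=\sum_W x_W^T(J_WA_W)x_W,\qquad J_WA_W\ge(1-\rho(W))[\,|k|\,]\ge0.$$
The inequalities follow from Lemma \ref{schur} and the failure of (U1).

Let all $\kappa_u=0$. Take a solution in $N$, and let $x$ be the $u$-th column of $X$. By (b) and (c), $x_i(Ax)_i=0$ for every $i$. Hence $A_Wx_W=0$ for every block, and $x_W=0$ whenever $\rho(W)<1$.

Since the $X_i$ are non-zero, every index lies over a block with $\rho=1$. No two such blocks are adjacent, so $AX=0$. By \eqref{gram}, $\delta=0$. So $M$ does not virtually dominate $N$, by Theorem \ref{D}.
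\end{proof}

\section{Virtual domination and the invariant $\Lambda$}

Let $\Lambda(M)<\infty$ and $V_+\ne\emptyset$. The matrix \eqref{Lam} is non-negative, and it is irreducible because the JSJ graph is connected. Let $\varphi_+$ be its Perron--Frobenius vector, and put $\varphi_-=(K_--B_-)^{-1}C^T\varphi_+$. Then $\varphi=(\varphi_+,\varphi_-)$ is positive, and
\begin{equation}\label{PF}
\begin{aligned}
(K_++B_+)\varphi_++C\varphi_-&=\Lambda_+(K_+-B_+)\varphi_+,\\
(K_--B_-)\varphi_-&=C^T\varphi_+ .
\end{aligned}
\end{equation}

When $N$ is in Class 2, we orient it so that $\kappa>0$. We write $\rho=\rho(N)$, and fix $\psi>0$ with $\sum_{u'}\gamma_{uu'}\psi_{u'}=\rho\kappa_u\psi_u$.

\subsection{The obstruction}

\begin{prop}\label{up}
If $M\succeq N$ and $N$ is in Class 2, then $\Lambda(N)\le\Lambda(M)$.
\end{prop}

\begin{proof}
Assume $\Lambda=\Lambda(M)<\infty$, and take a system with a solution of non-zero degree. Split the indices by the sign of the charge, and write
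$$A=\begin{pmatrix}P&E\\E^T&-R\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
By Lemma \ref{schur}, $P$ and $R$ are positive definite. So $A$ is invertible, and for every real vector $z=(z_+,z_-)$,
\begin{equation}\label{inv}
z^TJA^{-1}z=z_+^T(P+ER^{-1}E^T)^{-1}z_++z_-^T(R+E^TP^{-1}E)^{-1}z_- .
\end{equation}

Put $D_+=[(K_+-B_+)\varphi_+/\varphi_+]$, which is positive by \eqref{PF}. Lemma \ref{schur} and \eqref{PF} give
$$D_+\le P\le[(K_++B_+)\varphi_+/\varphi_+],\qquad R\ge[C^T\varphi_+/\varphi_-].$$
Using the same lemma with $W=V_+$ and $W'=V_-$, we get
$$x^TER^{-1}E^Tx=\max_{x'}\,(2x^TEx'-x'^TRx')\le x^T[C\varphi_-/\varphi_+]\,x .$$
Adding, and using \eqref{PF} again,
$$D_+\le P+ER^{-1}E^T\le\Lambda_+D_+ .$$
The same argument applies to $V_-$. By \eqref{inv}, there is thus a positive diagonal matrix $D$ with
\begin{equation}\label{pinch}
\Lambda^{-1}z^TD^{-1}z\le z^TJA^{-1}z\le z^TD^{-1}z\qquad\text{for all }z.
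\end{equation}

Let $\sigma:U\to\{\pm1\}$ be the two-coloring of the graph of $N$. Put $\Phi=X\psi$ and $\Phi'=X(\sigma\psi)$. By (b) and (c),
$$A\Phi=(1-\rho)z,\qquad A\Phi'=(1+\rho)z'.$$
Here $z_i=y_i\kappa_u\psi_u$ and $z'_i=\sigma_uz_i$ if $u=u(i)$ is defined, and $z_i=z'_i=0$ otherwise. For every $i$ we have $|z_i|=|z'_i|$ and $z_i\Phi_i=z'_i\Phi'_i$. Therefore
\begin{equation}\label{chain}
\frac{1+\rho}{\Lambda}\,z^TD^{-1}z\le z'^TJ\Phi'=z^TJ\Phi\le(1-\rho)\,z^TD^{-1}z .
\end{equation}
Since $\delta\ne0$, we have $z\ne0$. So $1+\rho\le\Lambda(1-\rho)$.
\end{proof}

\subsection{The construction}

\begin{prop}\label{low}
Let $N$ be in Class 2 with $\Lambda(N)<\Lambda(M)$. If $\Lambda(M)<\infty$, or if $M$ is in Class 2, then $M\succeq N$.
\end{prop}

\begin{proof}
Orient $M$ so that $\Lambda(M)=\Lambda_+$; in Class 2 this means $V=V_+$. Replace $B$ by $tB$ in \eqref{Lam}. The spectral radius is continuous in $t\in[0,1)$. It equals $1$ at $t=0$ and tends to $\Lambda(M)$ as $t\to1$. Choose $t\in(0,1)$ where it equals $\Lambda(N)$, and let $\varphi$ satisfy \eqref{PF} for $tB$.

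For $v\in V_+$ put
$$P_v=k_v\varphi_v+\tfrac t2(C\varphi_-)_v,\qquad Q_v=t(B_+\varphi_+)_v+\tfrac t2(C\varphi_-)_v .$$
The first equation of \eqref{PF} says $P_v+Q_v=\Lambda(N)(P_v-Q_v)$, that is, $Q_v=\rho P_v$.

We first write down a system and a solution with real entries. For $\ep=\{u,u'\}$ put $\omega_\ep=\gamma_{uu'}\psi_u\psi_{u'}$. The indices are the pairs $(v,u)$ with $v\in V_+$, $u\in U$, and the pairs $(w,\ep)$ with $w\in V_-$, $\ep$ an edge of $N$. With $\sigma$ the two-coloring, put
$$\begin{aligned}
m_{(v,u)}&=\sum_{\ep\ni u}\omega_\ep,& X_{(v,u)}&=\varphi_v\frac{h_u}{\psi_u},\\
m_{(w,\ep)}&=2\omega_\ep,& X_{(w,\ep)}&=\frac{\varphi_w}2\Bigl(\sigma_u\frac{h_u}{\psi_u}+\sigma_{u'}\frac{h_{u'}}{\psi_{u'}}\Bigr).
\end{aligned}$$
For $\ep=\{u,u'\}$, the non-zero entries of the symmetric matrix $c$ are given by
$$c_{(v,u),(v',u')}=t\beta_{vv'}\omega_\ep,\quad
c_{(v,u),(w,\ep)}=-\sigma_ut\beta_{vw}\omega_\ep,\quad
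c_{(w,\ep),(w',\ep)}=-2t\beta_{ww'}\omega_\ep .$$
The left side of \eqref{bud} is then always $t$ times the right side.

At $i=(w,\ep)$, the second equation of \eqref{PF} gives
$$\sum_jA_{ij}X_j=\omega_\ep\bigl(-K_-\varphi_-+tB_-\varphi_-+tC^T\varphi_+\bigr)_w\,\frac{2X_i}{\varphi_w}=0 .$$
At $i=(v,u)$,
$$\sum_jA_{ij}X_j=P_v\Bigl(\sum_{u'}\gamma_{uu'}\psi_{u'}\Bigr)h_u-Q_v\psi_u\sum_{u'}\gamma_{uu'}h_{u'}=Q_v\psi_u\,r_u .$$
So we have a real solution, with $y_{(v,u)}=Q_v\psi_u$ and $\delta=\sum_v\varphi_vQ_v>0$.

Now replace $t,\varphi,\psi$ by nearby rational values, and define $c,X,y$ by the same formulas. The equation at $i$ can then fail only by a small rational multiple of $X_i$. Since $k_{v(i)}\ne0$, a small rational change of $m_i$ corrects this, and affects no other equation. Since $t<1$, condition \eqref{bud} survives. Apply Theorem \ref{D}.
\end{proof}

\subsection{Proofs of Theorems \ref{C} and \ref{B}}

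\begin{proof}[Proof of Theorem \ref{C}]
Orient $M$ so that $k>0$. By Lemma \ref{schur}, every system over $M$ has $A\ge0$. If $M\succeq N$, then $A_N$ is semidefinite by \eqref{gram}. The graph of $N$ is connected and bipartite, so this puts $N$ in Class 2. By Propositions \ref{up} and \ref{low}, only the case $\rho(M)=\rho(N)=\rho$ remains.

Suppose $M$ and $N$ are coupled. On the pairs $i=(v,u)$ with $\mu_i>0$, put
$$x_i=\frac{\tau\varphi_v}{\psi_u},\qquad m_i=\frac{\mu_i}{\rho k_v\varphi_v^2},\qquad
c_{ij}=\frac{\mu_{ij}}{\varphi_{v(i)}\varphi_{v(j)}},\qquad y_i=\frac{m_ik_vx_i}{\kappa_u},$$
and $X_i=x_ih_u$. The first equation of \eqref{coup} gives equality in \eqref{bud}. The second gives (a) and (b).

The $x_i$ are rational, so these equations in $(m,c,y)$ are linear with rational coefficients. They therefore have a non-negative rational solution with the same support. Its degree is positive, so $M\succeq N$.

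Conversely, suppose $M\succeq N$. If $\rho=1$, then $\rho$ is rational and the manifolds are coupled. Let $\rho<1$, and use the notation of Proposition \ref{up}. Here $J=1$ and $D=(1-\rho)[k]$, and equality holds throughout \eqref{chain}. As $D^{-1}-A^{-1}\ge0$, this forces $A^{-1}z=D^{-1}z$. Likewise $A^{-1}z'=\Lambda^{-1}D^{-1}z'$. In other words,
$$[k]\Phi=z,\qquad [k]\Phi'=z'.$$

If some $X_i$ had two non-zero coordinates, we would get $\Phi_i=\Phi'_i=0$, and hence $X_i=0$. So $u(i)$ is always defined, and $\Phi_i=x_i\psi_{u(i)}\ne0$.

Moreover $\Phi^Tc\,\Phi=\rho\,\Phi^T[k]\Phi$. So every inequality in the proof of Lemma \ref{schur} is an equality. This means that \eqref{bud} is an equality, that $c_{ij}\Phi_i\Phi_j\ge0$, and that $|\Phi_i|/\varphi_{v(i)}=|\Phi_j|/\varphi_{v(j)}$ whenever $c_{ij}\ne0$.

Restrict to one component of the graph on $I$ defined by $c$, and let $\tau$ be the common value of this ratio. Then $\tau\varphi_{v(i)}/\psi_{u(i)}=|x_i|$ is rational. Put $\mu_{ij}=c_{ij}\Phi_i\Phi_j$. For $v=v(i)$ and $u=u(i)$,
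$$\mu_i=\rho m_ik_v\Phi_i^2=\rho\,\Phi_iy_i\kappa_u\psi_u .$$
Equality in \eqref{bud} gives $\sum_{v(j)=w}\mu_{ij}=\mu_ip_M(v,w)$. The coefficient of $h_{u'}$ in (b) gives $\sum_{u(j)=u'}\mu_{ij}=\mu_ip_N(u,u')$ for $u'\ne u$. These terms already sum to $\mu_i$, so the formula holds for $u'=u$ too. Pushing $\mu$ forward along $i\mapsto(v(i),u(i))$ shows that $M$ and $N$ are coupled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(2) By Proposition \ref{low} we may assume $\Lambda(M)=\infty$. Let $N_0=M(1,1)$, so that $r_1=-r_2=h_1-h_2$ and $\rho(N_0)=1$. By Theorem \ref{C}, $N_0$ virtually dominates every manifold in Class 2. So it suffices to show $M\succeq N_0$.

If $M$ is in Class 1, use Proposition \ref{univ}. Otherwise some block $W$ has $\rho(W)=1$.

Suppose first that the charges of $W$ are non-zero, say positive. Take a positive rational $\varphi$ with $B_W\varphi=K_W\varphi$. Use $I=W\times\{1,2\}$, with $m=1$, $c_{(v,1),(w,2)}=\beta_{vw}$ and $X_{(v,u)}=\varphi_vh_u$. This is a solution with $y_{(v,u)}=k_v\varphi_v$, and its degree is positive.

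Suppose instead that $W=\{v\}$ and $k_v=0$. A neighbor $w$ has $k_w\ne0$, since (U2) fails. Take indices $1,2$ over $v$ and $3$ over $w$, with all $m_i$ large, $c_{13}=1$ and $c_{23}=-1$. Put
$$X_1=h_1,\qquad X_2=h_2,\qquad X_3=\frac{h_1-h_2}{m_3k_w}.$$
This is a solution of degree $-1/(m_3k_w)\ne0$.

(1) Let $M\succeq N$. For every $N'$ in Class 2 with $\Lambda(N')<\Lambda(N)$, part (2) gives $M\succeq N\succeq N'$. So $\Lambda(N')\le\Lambda(M)$ by Proposition \ref{up}. By Example 2.2, the values of $\Lambda$ on Class 2 are dense in $(1,\infty)$. Hence $\Lambda(N)\le\Lambda(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Commensurable manifolds virtually dominate each other. So Theorems \ref{A}, \ref{C} and \ref{B} give the invariance of Class 1, of Class 2 and of $\Lambda$, respectively. The second statement is Theorem \ref{B} (1). For the chain, take one manifold from Example 2.2 for each rational $\rho\in(0,1)$, and apply Theorem \ref{C}.
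\end{proof}

\begin{thebibliography}{SWWZ}

\bibitem[BN]{BN} J. Behrstock, W. Neumann, \emph{Quasi-isometric classification of graph manifold groups}, Duke Math. J. 141 (2008).

\bibitem[BS]{BS} S. Buyalo, P. Svetlov, \emph{Topological and geometric properties of graph-manifolds}, St. Petersburg Math. J. 16 (2005).

\bibitem[De]{De} P. Derbez, \emph{Nonzero degree maps between closed orientable three-manifolds}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[DW]{DW} P. Derbez, S. Wang, \emph{Graph manifolds have virtually positive Seifert volume}, J. London Math. Soc. 86 (2012).

\bibitem[GR]{GR} W. Gignac, M. Ruggiero, \emph{Local dynamics of non-invertible maps near normal surface singularities}, Mem. Amer. Math. Soc. 272 (2021).

\bibitem[KL]{KL} M. Kapovich, B. Leeb, \emph{3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998).

\bibitem[KN]{KN} D. Kotschick, C. Neofytidis, \emph{On three-manifolds dominated by circle bundles}, Math. Z. 274 (2013).

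\bibitem[LS]{LS} Y. Liu, H. Sun, \emph{Virtual 1-domination of 3-manifolds}, Compos. Math. 154 (2018).

\bibitem[LW]{LW} J. Luecke, Y.-Q. Wu, \emph{Relative Euler number and finite covers of graph manifolds}, in: Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem[N1]{N1} W. Neumann, \emph{Commensurability and virtual fibration for graph manifolds}, Topology 36 (1997).

\bibitem[N2]{N2} W. Neumann, \emph{Immersed and virtually embedded $\pi_1$-injective surfaces in graph-manifolds}, Algebr. Geom. Topol. 1 (2001).

\bibitem[So]{So} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. 64 (1981).

\bibitem[S1]{S1} H. Sun, \emph{Virtual domination of 3-manifolds}, Geom. Topol. 19 (2015).

\bibitem[S2]{S2} H. Sun, \emph{Virtual domination of 3-manifolds II}, J. London Math. Soc. 108 (2023).

\bibitem[SWWZ]{SWWZ} H. Sun, S. Wang, J. Wu, H. Zheng, \emph{Self-mapping degrees of 3-manifolds}, Osaka J. Math. 49 (2012); arXiv:0810.1801.

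\bibitem[Wal]{Wal} F. Waldhausen, \emph{Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II}, Invent. Math. 3 and 4 (1967).

\bibitem[W1]{W1} S. Wang, \emph{The existence of maps of nonzero degree between aspherical 3-manifolds}, Math. Z. 208 (1991).

\bibitem[W2]{W2} S. Wang, \emph{Non-zero degree maps between 3-manifolds}, Proc. ICM Beijing 2002, Vol. II; arXiv:math/0304301.

\end{thebibliography}
\end{document}
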